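\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\Cst}{\textup{C}^*}
\newcommand*{\Hi}{\mathcal H}
\newcommand*{\Hb}{\overline{\mathcal H}}
\newcommand*{\Li}{\mathcal L}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\Un}{\mathcal U}
\newcommand*{\Id}{\mathrm{id}}
\newcommand*{\G}{\mathbb G}
\newcommand*{\HH}{\mathbb H}
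\newcommand*{\WW}{\mathbb W}
\newcommand*{\PP}{\mathbb P}
\newcommand*{\FF}{\mathbb F}
\newcommand*{\UU}{\mathbb U}
\newcommand*{\VV}{\hat{\mathbb V}}
\newcommand*{\W}{\mathrm W}
\newcommand*{\Pb}{\mathrm P}
\newcommand*{\F}{\mathrm F}
\newcommand*{\C}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\tp}{\mathsf T}
\newcommand*{\bra}[1]{\langle#1\rvert}
\newcommand*{\ket}[1]{\lvert#1\rangle}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

\begin{document}

\title[Semidirect products and regularity]{Semidirect products of C\textsuperscript{*}-quantum groups: the role of regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \(\Cst\)-quantum group with projection is known to be the semidirect product of its image and a braided \(\Cst\)-quantum group if the image is regular. We give a necessary and sufficient condition for such a decomposition with arbitrary image, and we show that the condition can fail. Among coamenable quantum groups with an R-matrix, Radford's Theorem holds exactly over the regular ones, and the slices of all manageable braided multiplicative unitaries span algebras exactly over the semi-regular ones.
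\end{abstract}

\maketitle

\section{Introduction}

An idempotent endomorphism splits a group into the semidirect product of an image and a kernel. How much of this remains true for quantum groups? For Hopf algebras, Radford~\cite{Radford} gave a complete answer. A Hopf algebra~\(C\) with an idempotent endomorphism, or \emph{projection}, is built from the image~\(A\) and a second factor~\(B\), which is a Hopf algebra in the braided category of Yetter--Drinfeld modules over~\(A\) (see also~\cite{Majid}). We ask whether the same holds for \(\Cst\)-quantum groups, that is, for \(\Cst\)-bialgebras generated by manageable multiplicative unitaries \cite{Wor,SW}.

Meyer, Roy and Woronowicz~\cite{MRW17} describe a \(\Cst\)-quantum group \(\HH=(C,\Delta_C)\) with projection by two unitaries \(\WW^C\) and~\(\PP\) on \(\Hi\otimes\Hi\), with \(\WW^C\) manageable, such that
\begin{equation}\label{eq:four}
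\begin{aligned}
\WW^C_{23}\WW^C_{12}&=\WW^C_{12}\WW^C_{13}\WW^C_{23},&\qquad
\PP_{23}\WW^C_{12}&=\WW^C_{12}\PP_{13}\PP_{23},\\
\WW^C_{23}\PP_{12}&=\PP_{12}\PP_{13}\WW^C_{23},&
\PP_{23}\PP_{12}&=\PP_{12}\PP_{13}\PP_{23}.
\end{aligned}
\end{equation}
The unitary~\(\PP\) generates the image \(\G=(A,\Delta_A)\). Their main theorem says that these pairs correspond to manageable braided multiplicative unitaries over~\(\G\). It does not produce a \(\Cst\)-algebra~\(B\). The natural candidate for~\(B\) is
\begin{equation}\label{eq:B}
B\defeq\bigl[(\omega\otimes\Id)\F \bigm| \omega\in\Bound(\Hi)_*\bigr],\qquad \F\defeq\PP^*\WW^C,
\end{equation}
where brackets denote closed linear spans. Roy~\cite{Roy23} proved that \(B\) is a braided \(\Cst\)-quantum group with \(C\cong A\boxtimes B\), provided \(\G\) is regular in the sense of~\cite{BS}. His proof uses Vaes's version of Landstad theory~\cite{Vaes}. Braided multiplicative unitaries are also studied under regularity assumptions in~\cite{BR}. But manageability was introduced to cover quantum groups that are not regular, such as quantum \(\mathrm E(2)\) (see~\cite{Baaj}). Without regularity, there is a decomposition of von Neumann algebras by Kasprzak and So\l tan~\cite{KS}. There is also a Landstad theory by Roy and Woronowicz~\cite{RW}, whose ``weak actions'' need not be coactions. Neither decides whether Radford's Theorem holds for all \(\Cst\)-quantum groups.

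We first find out when it holds, with no assumption on~\(\G\). Theorem~\ref{the:criterion} says that \(\HH\) is a semidirect product \(A\boxtimes B'\) if and only if
\begin{equation}\label{eq:intro_criterion}
\F\in\Mult\bigl(\Comp(\Hi)\otimes\Cst(B)\bigr).
\end{equation}
This single condition forces \(B\) to be a \(\Cst\)-algebra with continuous Yetter--Drinfeld coactions and a bisimplifiable braided comultiplication, and then \(B'\cong B\). It is automatic for regular~\(\G\), which gives Roy's decomposition again. For semi-regular~\(\G\), the space~\(B\) is at least a \(\Cst\)-algebra. The same criterion decides when a manageable braided multiplicative unitary generates a braided \(\Cst\)-bialgebra.

Then we show that \eqref{eq:intro_criterion} may fail, so that Radford's Theorem is false for general \(\Cst\)-quantum groups. Let \(\G\) be coamenable with a unitary R-matrix in \(\Mult(A\otimes A)\). Theorem~\ref{the:sharp} says that all \(\Cst\)-quantum groups with projection onto~\(\G\) are semidirect products if and only if \(\G\) is regular, and that \(B\) is an algebra for all of them if and only if \(\G\) is semi-regular. This applies to the quantum \(ax+b\) groups of Baaj, Skandalis and Vaes~\cite{BSV}. The adelic ones give manageable braided multiplicative unitaries whose slices do not even span an algebra. Haar weights exist in these examples.

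Our counterexample is a twisted product of~\(\G\) with the wreath product of~\(\G\) and~\(\Z/2\). Its mechanism comes from \cite[Section~5]{BSV}, where it is shown that slices of coactions behave well for semi-regular quantum groups and badly otherwise. The new point is to produce this bad behaviour inside the kernel of a projection.

The failure is not a property of the image alone. Over the real quantum \(ax+b\) group, which is not regular, we also verify~\eqref{eq:intro_criterion} for the twisted product of~\(\G\) with itself. This gives a braided \(\Cst\)-quantum group not covered by~\cite{Roy23}. We do not know whether a counterexample exists over \emph{every} non-regular~\(\G\): our construction needs both the R-matrix and the counit.

\section{The Kernel of a Projection}\label{sec:kernel}

Hilbert spaces are separable. A morphism of \(\Cst\)-algebras \(A\to D\) is a nondegenerate \(^*\)-homomorphism \(A\to\Mult(D)\). The flips of Hilbert spaces and of \(\Cst\)-algebras are \(\Sigma\) and~\(\sigma\). For \(z\in\Hi\), the operator \(\ket z_k\) inserts~\(z\) in the \(k\)th leg, and \(\bra z_k\) is its adjoint. Thus \(B=[\bra\Hi_1\F\ket\Hi_1]\). For a closed subspace \(X\subseteq\Bound(\Li,\Li')\), let
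\[
\Hi\otimes X\defeq[\ket\Hi\otimes X]\subseteq\Bound(\Li,\Hi\otimes\Li').
\]
We call \(y\colon\Li\to\Hi\otimes\Li'\) \emph{tight} if \(y\in\Hi\otimes\Bound(\Li,\Li')\). Equivalently, \((p_n\otimes1)y\to y\) in norm, where \((p_n)\) is a sequence of finite-rank projections increasing to~\(1\).

Let \(\G=(A,\Delta_A)\) be generated by a manageable multiplicative unitary~\(\WW\) on~\(\Hi\). We write \(\W\) for~\(\WW\) viewed as a multiplier of \(\hat A\otimes A\). Then \((\Id\otimes\Delta_A)\W=\W_{12}\W_{13}\) and \((\hat\Delta_A\otimes\Id)\W=\W_{23}\W_{13}\). The bicharacter~\(\W\) and the ultraweak topologies on \(A\) and~\(\hat A\) do not depend on~\(\WW\) by \cite[Theorem~5]{SW}. We call a representation of \(A\) or~\(\hat A\) \emph{admissible} if it extends to a faithful normal representation of the weak closure. The unitary antipodes give admissible representations \(\rho(a)\defeq R(a)^\tp\) and \(\hat\rho(\hat a)\defeq\hat R(\hat a)^\tp\) on the conjugate space~\(\Hb\). They form an anti-Heisenberg pair by \cite[Lemma~3.6]{MRW14}:
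\begin{equation}\label{eq:anti}
\W_{1\rho}\W_{\hat\rho3}=\W_{\hat\rho3}\W_{13}\W_{1\rho}.
\end{equation}
We put \(Y\defeq\sigma\bigl((\Id\otimes\rho)\W\bigr)\in\Un\Mult(\Comp(\Hb)\otimes\hat A)\).

We shall often \emph{change representations}, in the following sense. Let \(\pi_1,\pi_2\) be admissible representations of~\(\hat A\). The ranges of the intertwiners~\(v\) from \(\pi_1\) to~\(\pi_2\) span a dense subspace. If \(x\in\hat A''\mathbin{\bar\otimes}\Bound(\Li)\) and \(x_k\defeq(\pi_k\otimes\Id)x\), then \(x_2\ket{vz}_1=(v\otimes1)x_1\ket z_1\). Hence the following do not depend on the representation: the closed span of the slices of~\(x\); whether all \(x\ket z_1\) are tight; and whether \(x\in\Mult(\Comp\otimes D)\) for a given nondegenerate \(\Cst\)-subalgebra \(D\subseteq\Bound(\Li)\). The same applies to~\(A\).

Let \(\mathcal C(\WW)\defeq[\bra\Hi_1\WW\ket\Hi_2]\). The quantum group~\(\G\) is \emph{regular} if \(\mathcal C(\WW)=\Comp(\Hi)\), and \emph{semi-regular} if \(\mathcal C(\WW)\supseteq\Comp(\Hi)\) (see \cite{BS,Baaj}). Lemma~\ref{lem:T} expresses these properties without reference to~\(\WW\).

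\subsection{Semidirect products}

We recall some constructions from \cite{MRW14,MRW16}, writing coactions of the dual quantum group on the left. A \emph{Yetter--Drinfeld algebra} over~\(\G\) is a \(\Cst\)-algebra~\(B\) with injective coactions \(\beta\colon B\to B\otimes A\) of~\(\Delta_A\) and \(\hat\beta\colon B\to\hat A\otimes B\) of~\(\sigma\hat\Delta_A\). They must be \emph{continuous},
\[
[\beta(B)(1\otimes A)]=B\otimes A,\qquad[\hat\beta(B)(\hat A\otimes1)]=\hat A\otimes B,
\]
and satisfy
\begin{equation}\label{eq:YD}
(\hat\beta\otimes\Id)\beta(b)=\W_{13}\cdot(\Id\otimes\beta)\hat\beta(b)\cdot\W_{13}^*.
\end{equation}
Given continuous coactions \(\beta_1\) on~\(B_1\) and \(\hat\beta_2\) on~\(B_2\), let \(j_1(b)\defeq\beta_1(b)_{12}\) and \(j_2(b)\defeq\hat\beta_2(b)_{23}\) in \(\Mult(B_1\otimes\Comp(\Hi)\otimes B_2)\). Then
\[
B_1\boxtimes B_2\defeq[j_1(B_1)j_2(B_2)]
\]
is a \(\Cst\)-algebra, and \(j_1,j_2\) are morphisms into it. If both factors are Yetter--Drinfeld algebras, then so is \(B_1\boxtimes B_2\), in a unique way that makes \(j_1\) and~\(j_2\) equivariant. This defines a monoidal category. A \emph{braided \(\Cst\)-bialgebra} is a Yetter--Drinfeld algebra with an equivariant, coassociative morphism \(\Delta_B\colon B\to B\boxtimes B\). It is \emph{bisimplifiable} if
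\[
[\Delta_B(B)j_2(B)]=B\boxtimes B=[j_1(B)\Delta_B(B)].
\]

The \emph{semidirect product} is \(A\boxtimes B\), where \(A\) carries the coaction~\(\Delta_A\). Let \(\iota_A\) and~\(\iota_B\) be the two embeddings. The structure maps are given in \cite[Section~2.1]{MRW17}:
\begin{equation}\label{eq:semidirect}
\begin{aligned}
\Delta\,\iota_A&=(\iota_A\otimes\iota_A)\Delta_A,&\qquad\Delta\,\iota_B&=\Psi\Delta_B,\\
\Delta_L\iota_A&=(\Id\otimes\iota_A)\Delta_A,&\Delta_L\iota_B&=1\otimes\iota_B,\\
\Delta_R\iota_A&=(\iota_A\otimes\Id)\Delta_A,&\Delta_R\iota_B&=(\iota_B\otimes\Id)\beta.
\end{aligned}
\end{equation}
Here \(\Psi\) is the injective morphism on \(B\boxtimes B\) with \(\Psi j_1=(\iota_B\otimes\iota_A)\beta\) and \(\Psi j_2=1\otimes\iota_B\).

By \cite[Proposition~2.8]{MRW17}, a projection on~\(\HH\) with image~\(\G\) is equivalent to a bialgebra morphism \(i\colon A\to C\) and a morphism \(\Delta_L\colon C\to A\otimes C\) with
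\begin{equation}\label{eq:DeltaL}
\begin{gathered}
(\Delta_L\otimes\Id)\Delta_C=(\Id\otimes\Delta_C)\Delta_L,\qquad
(\Id\otimes\Delta_L)\Delta_L=(\Delta_A\otimes\Id)\Delta_L,\\
\Delta_L i=(\Id\otimes i)\Delta_A.
\end{gathered}
\end{equation}
These data also determine a right quantum group homomorphism \(\Delta_R\colon C\to C\otimes A\).

\begin{definition}
A \(\Cst\)-quantum group with projection \emph{is a semidirect product} if there are a braided \(\Cst\)-bialgebra~\(B'\) over its image and a bialgebra isomorphism \(A\boxtimes B'\cong C\) that identifies \(\iota_A\) with~\(i\) and intertwines the maps~\(\Delta_L\).
\end{definition}

Such an isomorphism intertwines the maps~\(\Delta_R\) as well.

\subsection{Slices of the quotient unitary}\label{sec:slices}

Let \(\WW^C\) and~\(\PP\) be as in~\eqref{eq:four}. By \cite[Section~2]{MRW17}, the unitary~\(\PP\) is manageable, and we use it to generate~\(\G\). The algebras \(A\) and~\(\hat A\) are nondegenerate subalgebras of \(\Mult(C)\) and~\(\Mult(\hat C)\), and \(i\) is the inclusion. We write \(\W^C\) and~\(\Pb\) for the two unitaries viewed as multipliers of \(\hat C\otimes C\). The morphism~\(\Delta_L\) is injective, and \((\Id\otimes\Delta_L)\W^C=\Pb_{12}\W^C_{13}\); see \cite[Section~5]{MRW12}. Define \(\F\) and~\(B\) by~\eqref{eq:B}, and put
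\[
\beta(x)\defeq\PP(x\otimes1)\PP^*,\qquad
\hat\beta(x)\defeq\PP^*(1\otimes x)\PP,\qquad
\varphi(c)\defeq\PP^*\Delta_L(c)\PP
\]
for \(x\in\Bound(\Hi)\) and \(c\in C\). Then \(\beta|_C=\Delta_R\). The injective morphism \(\varphi\colon C\to\Comp(\Hi)\otimes C\) is the one used in Landstad--Vaes theory \cite{Vaes,RW,Roy23}. It satisfies \(\varphi(a)=a\otimes1\) for \(a\in A\), and \(\varphi(x)=\hat\beta(x)\) whenever \(\Delta_L(x)=1\otimes x\).

Equations~\eqref{eq:four} and the formula for~\(\Delta_L\) give
\begin{align}
(\Id\otimes\beta)\F&=\Pb_{13}^*\F_{12}\Pb_{13},\label{eq:Fbeta}\\
(\Id\otimes\Delta_C)\F&=(\Id\otimes\beta)(\F)\cdot\F_{13},\label{eq:FDelta}\\
(\Id\otimes\Delta_L)\F&=\F_{13}.\label{eq:FL}
\end{align}
For the analogue of~\eqref{eq:Fbeta} for~\(\hat\beta\), let \((\rho_C,\hat\rho_C)\) be the anti-Heisenberg pair of~\(\HH\). Both \(\W^C\) and~\(\Pb\) are fixed by \(\hat R_C\otimes R_C\); see \cite[Section~3]{MRW12}. Applying \(\hat R_C\otimes\tp\otimes R_C\) to the last two equations in~\eqref{eq:four} gives
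\[
\Pb_{1\rho_C}\W^C_{\hat\rho_C3}\Pb_{1\rho_C}^*=\W^C_{\hat\rho_C3}\Pb_{13},\qquad
\Pb_{1\rho_C}\Pb_{\hat\rho_C3}\Pb_{1\rho_C}^*=\Pb_{\hat\rho_C3}\Pb_{13}.
\]
With \(\bar\F\defeq(\hat\rho_C\otimes\Id)\F\) and \(Y'\defeq\sigma((\Id\otimes\rho_C)\Pb)\in\Un\Mult(\Comp(\Hb)\otimes\hat A)\), this yields
\begin{equation}\label{eq:Fhat}
(\Id\otimes\hat\beta)\bar\F=Y'_{12}\bar\F_{13}(Y'_{12})^*.
\end{equation}

\begin{proposition}\label{pro:kernel}
Let \(E\defeq[\varphi(C)\ket\Hi_1]\).
\begin{enumerate}
\item \([\bra\Hi_2\beta(B)\ket\Hi_2]=B=[\bra\Hi_1\hat\beta(B)\ket\Hi_1]\).
\item \(B=B^*\), \([AB]=C=[BA]\), and \(\Delta_L(b)=1\otimes b\) for \(b\in B\).
\item \(B=[\bra\Hi_1E]=[E^*E]\).
\item If \(D\subseteq\Mult(C)\) consists of \(\Delta_L\)-invariant elements and \([DA]=C\), then \(E=[\hat\beta(D)\ket\Hi_1]\). In particular, this holds for \(D=B\).
\end{enumerate}
\end{proposition}

\begin{proof}
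For~(1), slice the two legs on which the conjugating unitary acts in \eqref{eq:Fbeta} and in~\eqref{eq:Fhat}. The slices of~\(\bar\F\) span~\(B\) by a change of representation.

The elements of~\(B\) are invariant by~\eqref{eq:FL}. Since \(\PP\in\Mult(\Comp(\Hi)\otimes A)\),
\[
[AB]=[(\bra\Hi\otimes A)\PP^*\WW^C\ket\Hi_1]=[(\bra\Hi\otimes A)\WW^C\ket\Hi_1]=[AC]=C.
\]
So \(\varphi(C)=[(A\otimes1)\hat\beta(B)]\), and (1) gives \([\bra\Hi_1\varphi(C)\ket\Hi_1]=B\). This implies \(B=B^*\), hence~(2). It also implies~(3) because \(\varphi(C)\) is a \(\Cst\)-algebra. In~(4), we have \(\varphi(C)=[\hat\beta(D)(A\otimes1)]\) and \([A\Hi]=\Hi\).
\end{proof}

\section{The Criterion for a Semidirect Product}\label{sec:criterion}

We keep the notation of Section~\ref{sec:slices}.

\begin{theorem}\label{the:criterion}
For any \(\Cst\)-quantum group~\(\HH\) with projection, the following are equivalent:
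\begin{enumerate}
\item \(\HH\) is a semidirect product;
\item there is a \(\Cst\)-subalgebra \(B'\subseteq\Mult(C)\) of \(\Delta_L\)-invariant elements with \([AB']=C\) and \([\hat\beta(B')(\hat A\otimes1)]=\hat A\otimes B'\);
\item all operators \(\hat\beta(b)\ket z_1\) for \(b\in B\), \(z\in\Hi\) are tight;
\item \(\F\in\Mult(\Comp(\Hi)\otimes\Cst(B))\).
\end{enumerate}
In this case, \(B\) is a \(\Cst\)-algebra. It is a bisimplifiable braided \(\Cst\)-bialgebra for the coactions \(\beta\) and~\(\hat\beta\) and the comultiplication determined by
\begin{equation}\label{eq:DeltaB}
(\Id\otimes\Delta_B)\F=(\Id\otimes j_1)(\F)\cdot(\Id\otimes j_2)(\F).
\end{equation}
Its semidirect product is~\(\HH\), and every semidirect product decomposition of~\(\HH\) is isomorphic to this one.
\end{theorem}

The conditions in~(2) are those of Vaes~\cite{Vaes}. The proof needs two lemmas. The first one replaces regularity by tightness as a source of continuity. Its part~(1) adapts an argument from \cite[Section~5]{BSV}.

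\begin{lemma}\label{lem:continuity}
Let \(\WW\) be a manageable multiplicative unitary on~\(\Hi\) that generates~\(\G\). Let \(\UU\in\Un\Mult(\hat A\otimes\Comp(\Li))\) satisfy \(\UU_{23}\WW_{12}=\WW_{12}\UU_{13}\UU_{23}\), and put \(\gamma(x)\defeq\UU^*(1\otimes x)\UU\). Let \(X\subseteq\Bound(\Li)\) be a closed subspace with \(X=[\bra\Hi_1\gamma(X)\ket\Hi_1]\), and let \(E_X\defeq[\gamma(X)\ket\Hi_1]\).
\begin{enumerate}
\item If \(\G\) is semi-regular, then \(E_X\supseteq\Hi\otimes X\). If \(\G\) is regular, then \(E_X=\Hi\otimes X\).
\item For any~\(\G\), if all elements of~\(E_X\) are tight, then \(E_X=\Hi\otimes X\) and \([\gamma(X)(\hat A\otimes1)]=\hat A\otimes X\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\bar\UU\defeq(\hat\rho\otimes\Id)\UU\), \(\bar\gamma\defeq(\hat\rho\otimes\Id)\gamma\) and \(\bar E_X\defeq[\bar\gamma(X)\ket\Hb_1]\). Equation~\eqref{eq:anti} says that \(Y(\hat\rho(\hat a)\otimes1)Y^*=(\hat\rho\otimes\Id)\sigma\hat\Delta_A(\hat a)\). So \(Y_{12}\bar\UU_{13}Y_{12}^*=\bar\UU_{13}\UU_{23}\). Therefore,
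\[
(\Id\otimes\gamma)\gamma(x)=\WW_{12}^*\gamma(x)_{23}\WW_{12},\qquad
(\Id\otimes\gamma)\bar\gamma(x)=Y_{12}\bar\gamma(x)_{13}Y_{12}^*.
\]
Slicing the first leg gives two descriptions of \([\gamma(X)]\), which we place in legs 2 and~3:
\begin{equation}\label{eq:two}
[\gamma(X)]=[\bra\Hi_1\WW_{12}^*\gamma(X)_{23}\WW_{12}\ket\Hi_1]
=[\bra\Hb_1Y_{12}\bar\gamma(X)_{13}Y_{12}^*\ket\Hb_1].
\end{equation}
Multiply on the right by \(\ket\Hi_2\). This absorbs the last unitary in each expression, so
\begin{equation}\label{eq:EX}
E_X=[(A\otimes1)E_X]=[(T\otimes1)\bar E_X],\qquad T\defeq[\bra\Hb_1Y\ket\Hi_2]\subseteq\Bound(\Hb,\Hi).
\end{equation}
By Lemma~\ref{lem:T}, the space \(T=T(\Id,\rho)\) contains \(\Comp(\Hb,\Hi)\) if \(\G\) is semi-regular, and is equal to it if \(\G\) is regular. Since \([(\Comp(\Hb,\Hi)\otimes1)\bar E_X]=\Hi\otimes X\), this proves~(1).

The space~\(E_X\) is invariant under \(A\otimes1\) by~\eqref{eq:EX}. It is invariant under \(\hat A'\otimes1\) because this commutes with~\(\gamma(X)\). If its elements are tight, then Lemma~\ref{lem:module} gives \(E_X=\Hi\otimes X\). Applying intertwiners from the identity representation to~\(\hat\rho\), we get \(\bar E_X=\Hb\otimes X\). Now use~\eqref{eq:two}, and use \(Y\in\Un\Mult(\Comp(\Hb)\otimes\hat A)\) twice:
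\[
[\gamma(X)\hat A_2]=[\bra\Hb_1Y_{12}\hat A_2\,\bar\gamma(X)_{13}\ket\Hb_1]
=[\bra\Hb_1Y_{12}(\ket\Hb\otimes\hat A\otimes X)]=\hat A\otimes X.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tight}
Let \(D\subseteq\Bound(\Li)\) be a nondegenerate \(\Cst\)-algebra, \(x\in\Mult(\Comp(\Hi)\otimes D)\) and \(z\in\Hi\). If \(\bra z_1x^*x\ket z_1\in D\), then \(x\ket z_1\) is tight.
\end{lemma}

\begin{proof}
Let \(y\defeq x\ket z_1\) and let \((e_\lambda)\) be an approximate unit of~\(D\). Then \(ye_\lambda\in\Hi\otimes D\), and \(\|y-ye_\lambda\|^2=\|(1-e_\lambda)y^*y(1-e_\lambda)\|\to0\).
\end{proof}

\begin{remark}
Together, the lemmas deduce continuity from weak continuity when the coaction takes values in the multiplier algebra. That hypothesis is a real restriction. Let \(\UU=\WW\oplus1\), as in the examples of \cite[Section~5]{BSV}, and let \(X\) be spanned by the slices of \(\gamma(\Comp(\Hi\oplus\C))\). If \(\gamma(X)\subseteq\Mult(\Comp(\Hi)\otimes\Cst(X))\), then Lemma~\ref{lem:tight} makes all operators \(\bra y_2\WW\ket z_1\) compact. So \(\G\) is regular by Lemma~\ref{lem:T}.
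\end{remark}

\begin{proof}[Proof of Theorem~\textup{\ref{the:criterion}}]
By Proposition~\ref{pro:kernel}, condition~(3) says that all elements of~\(E\) are tight.

\emph{(1) implies (2).} Let \(C=A\boxtimes B''\), let \(\hat\beta''\) be the coaction on~\(B''\), and put \(B'\defeq\iota_B(B'')\). Then \(B'\) is invariant by~\eqref{eq:semidirect}, and \([AB']=C\). Number the three legs of \(A\boxtimes B''\) by \(1,2,3\) and add a leg~\(0\). Then \((\Id\otimes\iota_A)\W=\W_{01}\W_{02}\), so
\[
\hat\beta(\iota_B(b))=\W_{02}^*\,\hat\beta''(b)_{23}\,\W_{02}=(\Id\otimes\iota_B)\hat\beta''(b).
\]
Thus the continuity of~\(\hat\beta''\) gives~(2).

\emph{(2) implies (3).} Proposition~\ref{pro:kernel}.(4) gives
\[
E=[\hat\beta(B')(\hat A\otimes1)\ket\Hi_1]=\Hi\otimes B'.
\]
This implies~(3), and also \(B'=[\bra\Hi_1E]=B\). So in any semidirect product decomposition, \(\iota_B\) is an isomorphism onto~\(B\). The two coactions and the comultiplication are then determined by \(\hat\beta\), \(\Delta_R\) and~\(\Delta_C\), through the previous step and~\eqref{eq:semidirect}. This proves the uniqueness assertion.

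\emph{(3) implies (4).} Lemma~\ref{lem:continuity}.(2) with \(\WW=\UU=\PP\) and \(X=B\) gives \(E=\Hi\otimes B\) and shows that \(\hat\beta\) is continuous on~\(B\). Hence \(B=[E^*E]=[B^*B]\), so \(B\) is a \(\Cst\)-algebra. It is nondegenerate because \([BA]=C\). Moreover, \([\varphi(C)(\Hi\otimes B)]=[\varphi(C)E]=\Hi\otimes B\). So \(\varphi\) is a morphism \(C\to\Comp(\Hi)\otimes B\). By \eqref{eq:FL} and~\eqref{eq:Fhat},
\[
Y'_{12}\bar\F_{13}(Y'_{12})^*=(\Id\otimes\varphi)\bar\F\in\Mult(\Comp(\Hb)\otimes\Comp(\Hi)\otimes B).
\]
Thus \(\bar\F\in\Mult(\Comp(\Hb)\otimes B)\). A change of representation gives \(\F\in\Mult(\Comp(\Hi)\otimes B)\).

\emph{(4) implies (3).} Let \(D\defeq\Cst(B)\). Then \(\bar\F\in\Mult(\Comp(\Hb)\otimes D)\). So \eqref{eq:Fhat} shows that \(\hat\beta(B)\), and hence \(\varphi(C)=[(A\otimes1)\hat\beta(B)]\), lies in \(\Mult(\Comp(\Hi)\otimes D)\). All slices of \(\varphi(c^*c)\) for \(c\in C\) belong to \(B\subseteq D\). By Lemma~\ref{lem:tight}, the operators \(\varphi(c)\ket z_1\) are tight.

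\emph{(3) implies (1) and the remaining assertions.} We know that \(B\) is a \(\Cst\)-algebra, that \(\hat\beta\) is continuous, and that \(\F\in\Mult(\Comp(\Hi)\otimes B)\). Then \eqref{eq:Fbeta} gives \(\beta(B)\subseteq\Mult(B\otimes\Comp(\Hi))\). By Proposition~\ref{pro:kernel}.(1) and Lemma~\ref{lem:tight}, the operators \(\sigma\beta(b)\ket z_1\) are tight. Now \(\sigma\beta(b)=\hat\PP^*(1\otimes b)\hat\PP\) for the dual multiplicative unitary \(\hat\PP=\Sigma\PP^*\Sigma\). So Lemma~\ref{lem:continuity}.(2) for~\(\hat\PP\) shows that \(\beta\) is continuous. The two coaction identities and~\eqref{eq:YD} follow from the pentagon equation for~\(\PP\). Thus \(B\) is a Yetter--Drinfeld algebra.

The injective map \(\Id\otimes\varphi\) on \(\Mult(C\otimes C)\) sends \(\beta(b)\) to~\(j_1(b)\) and \(1\otimes b\) to~\(j_2(b)\). Let \(\Delta_B\defeq(\Id\otimes\varphi)\Delta_C|_B\) and \(\F^{(k)}\defeq(\Id\otimes j_k)\F\). Then \eqref{eq:FDelta} becomes \((\Id\otimes\Delta_B)\F=\F^{(1)}\F^{(2)}\), which is~\eqref{eq:DeltaB}. Both factors are multipliers of \(\Comp(\Hi)\otimes(B\boxtimes B)\), so \(\Delta_B(B)\subseteq\Mult(B\boxtimes B)\). Since \(\F^{(2)}\) is a unitary multiplier of \(\Comp(\Hi)\otimes j_2(B)\),
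\[
[\Delta_B(B)j_2(B)]=[\bra\Hi_1\F^{(1)}\F^{(2)}(\ket\Hi\otimes j_2(B))]=[j_1(B)j_2(B)].
\]
Absorbing \(\F^{(1)}\) on the left gives \([j_1(B)\Delta_B(B)]=B\boxtimes B\) in the same way. In particular, \(\Delta_B\) is nondegenerate.

The maps \(j_1\) and~\(j_2\) are equivariant. So \(\F^{(1)}\) and~\(\F^{(2)}\) satisfy \eqref{eq:Fbeta} and~\eqref{eq:Fhat} for the diagonal coactions on \(B\boxtimes B\), and hence so does their product. Slicing shows that \(\Delta_B\) is equivariant for both coactions. It is coassociative because \((\Delta_B\boxtimes\Id)\Delta_B\) and \((\Id\boxtimes\Delta_B)\Delta_B\) both send~\(\F\) to \(\F^{(1)}\F^{(2)}\F^{(3)}\).

Finally, the injective map \((\Id\otimes\varphi)\Delta_L\) sends \(a\in A\) to \(\Delta_A(a)_{12}=\iota_A(a)\) and \(b\in B\) to \(\hat\beta(b)_{23}=\iota_B(b)\). So it is an isomorphism \(C=[AB]\to A\boxtimes B\). Under this identification, \(\Psi\) is inverse to \(\Id\otimes\varphi\) on \(B\boxtimes B\). Therefore, \(\Delta_C\) and~\(\Delta_L\) are given by~\eqref{eq:semidirect}.
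\end{proof}

\begin{corollary}\label{cor:regular}
If \(\G\) is regular, then \(\HH\) is a semidirect product. If \(\G\) is semi-regular, then \(B\) is a \(\Cst\)-algebra.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:continuity}.(1) with \(\WW=\UU=\PP\) and \(X=B\). In the regular case, we get condition~(3). In the semi-regular case, \(B=[E^*E]\supseteq[B^*B]\).
\end{proof}

The first assertion is due to Roy~\cite{Roy23}.

\subsection{Braided multiplicative unitaries}\label{sec:bmu}

Let \((\UU,\VV,\FF)\) be a manageable braided multiplicative unitary on~\(\Li\) over~\(\WW\), as defined in \cite[Section~3]{MRW17}. By \cite[Section~3.1]{MRW17}, the unitaries
\begin{equation}\label{eq:WC}
\WW^C=\WW_{13}\UU_{23}\VV_{34}^*\FF_{24}\VV_{34},\qquad\PP=\WW_{13}\UU_{23}
\end{equation}
define a \(\Cst\)-quantum group with projection. Let \(B_\FF\defeq[\bra\Li_1\FF\ket\Li_1]\), and let \(c\) be the braiding on \(\Li\otimes\Li\). We say that \(\FF\) \emph{generates a braided \(\Cst\)-bialgebra} if \(B_\FF\) is one for
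\begin{equation}\label{eq:generates}
\beta(b)=\UU(b\otimes1)\UU^*,\qquad\hat\beta(b)=\VV^*(1\otimes b)\VV,\qquad\Delta_B(b)=\FF(b\otimes1)\FF^*.
\end{equation}
Here \(B_\FF\boxtimes B_\FF\) acts faithfully on \(\Li\otimes\Li\) by \(j_1(b)=b\otimes1\) and \(j_2(b)=c(b\otimes1)c^*\); see \cite[Theorem~4.3]{MRW14}.

\begin{corollary}\label{cor:bmu}
The space \(B_\FF\) is self-adjoint, and it is a \(\Cst\)-algebra if \(\G\) is semi-regular. The unitary~\(\FF\) generates a braided \(\Cst\)-bialgebra if and only if \(\FF\in\Mult(\Comp(\Li)\otimes\Cst(B_\FF))\). Then \(B_\FF\) is bisimplifiable, and \(A\boxtimes B_\FF\) is the \(\Cst\)-quantum group generated by~\(\WW^C\).
\end{corollary}

\begin{proof}
The slices of~\(\PP\) span \(A\otimes1\), so the image of the projection is~\(\G\). We have \(\F=\VV_{34}^*\FF_{24}\VV_{34}\). Thus \(b\mapsto\VV^*(1\otimes b)\VV\) identifies \(B_\FF\) with~\(B\), and the condition on~\(\FF\) with condition~(4) in Theorem~\ref{the:criterion}. It remains to match the structure maps with~\eqref{eq:generates}.

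For~\(\beta\), compare~\eqref{eq:Fbeta} with the invariance condition \(\UU_{13}^*\FF_{12}\UU_{13}=\UU_{23}\FF_{12}\UU_{23}^*\). For~\(\hat\beta\), use the corepresentation condition \(\WW_{12}^*\VV_{23}\WW_{12}=\VV_{13}\VV_{23}\). For~\(\Delta_B\), compare~\eqref{eq:DeltaB} with the braided pentagon equation \(\FF_{23}\FF_{12}\FF_{23}^*=\FF_{12}\cdot c_{23}\FF_{12}c_{23}^*\). If \(\FF\) generates a braided \(\Cst\)-bialgebra, then condition~(2) holds with \(B'=B\). So all claims follow from Proposition~\ref{pro:kernel}, Theorem~\ref{the:criterion} and Corollary~\ref{cor:regular}.
\end{proof}

Conversely, \cite[Section~3.2]{MRW17} associates to any pair \((\WW^C,\PP)\) the manageable braided multiplicative unitary \(\FF=\Pb_{14}^*\Pb_{24}^*\W^C_{24}\W^C_{14}\) on \(\Li=\Hb\otimes\Hi\). This is~\(\F\) with the admissible representation \((\hat\rho_C\otimes\Id)\hat\Delta_C\) applied to its first leg. Hence \(B_\FF=1\otimes B\), and \(\FF\) generates a braided \(\Cst\)-bialgebra if and only if \(\HH\) is a semidirect product.

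\section{Examples with Non-Regular Image}\label{sec:examples}

Following~\cite{MRW16}, an \emph{R-matrix for \((A,\Delta_A)\)} is a unitary \(\mathcal R\in\Mult(A\otimes A)\) with
\[
(\Delta_A\otimes\Id)\mathcal R=\mathcal R_{23}\mathcal R_{13},\qquad
(\Id\otimes\Delta_A)\mathcal R=\mathcal R_{12}\mathcal R_{13},\qquad
\mathcal R\,\sigma\Delta_A(a)\,\mathcal R^*=\Delta_A(a).
\]
We call \(\G\) \emph{coamenable} if \(A\) has a character~\(\varepsilon\) with \((\Id\otimes\varepsilon)\W=1\).

\begin{theorem}\label{the:sharp}
Let \(\G=(A,\Delta_A)\) be a coamenable \(\Cst\)-quantum group with an R-matrix. The following are equivalent:
\begin{enumerate}
\item \(\G\) is regular;
\item every \(\Cst\)-quantum group with projection onto~\(\G\) is a semidirect product;
\item every manageable braided multiplicative unitary over~\(\G\) generates a braided \(\Cst\)-bialgebra.
\end{enumerate}
The following are also equivalent:
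\begin{enumerate}[resume]
\item \(\G\) is semi-regular;
\item \(B\) is an algebra for every \(\Cst\)-quantum group with projection onto~\(\G\);
\item \(B_\FF\) is an algebra for every manageable braided multiplicative unitary over~\(\G\).
\end{enumerate}
\end{theorem}

We shall test (2) and~(5) on a single example. It belongs to the following family, which is an analytic version of the bosonisation of a transmuted Hopf algebra in~\cite{Majid}.

Let \((D,\Delta_D)\) be a \(\Cst\)-quantum group and let \(\iota\colon A\to D\) be a bialgebra morphism. Then \(V\defeq(\iota\otimes\Id)\mathcal R\) is a bicharacter: \((\Delta_D\otimes\Id)V=V_{23}V_{13}\) and \((\Id\otimes\Delta_A)V=V_{12}V_{13}\). For any such bicharacter,
\[
C\defeq A\otimes D,\qquad
\Delta_C(a\otimes d)\defeq V_{23}\cdot\sigma_{23}\bigl(\Delta_A(a)\otimes\Delta_D(d)\bigr)\cdot V_{23}^*
\]
is a \(\Cst\)-quantum group by \cite[Section~5]{Roy15}, where it is called a generalised quantum codouble. We denote it by~\(\HH_\iota\). It has Haar weights if both factors do, by \cite[Section~8]{BV}.

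\begin{lemma}\label{lem:family}
The maps \(i\defeq(\Id\otimes\iota)\Delta_A\) and \(\Delta_L\defeq\Delta_A\otimes\Id_D\) define a projection on~\(\HH_\iota\) with image~\(\G\). Let \(\gamma(d)\defeq\W_{1\iota}^*(1\otimes d)\W_{1\iota}\in\Mult(\Comp(\Hi)\otimes D)\), where \(\WW\) on~\(\Hi\) is any manageable multiplicative unitary for~\(\G\). Then
\[
B=1\otimes[\bra\Hi_1\gamma(D)\ket\Hi_1],
\]
and \(\HH_\iota\) is a semidirect product if and only if \(\gamma(d)\ket z_1\) is tight for all \(d\in D\), \(z\in\Hi\).
\end{lemma}

\begin{proof}
Let \(\Delta^{(4)}\colon A\to A^{\otimes4}\) be the iterated comultiplication. Then
\[
\Delta_Ci(a)=(\Id\otimes\iota\otimes\Id\otimes\iota)\bigl(\mathcal R_{23}\,\sigma_{23}\Delta^{(4)}(a)\,\mathcal R_{23}^*\bigr)=(i\otimes i)\Delta_A(a).
\]
The equations~\eqref{eq:DeltaL} follow from the coassociativity of~\(\Delta_A\), because \(V_{23}\) does not involve the first leg. So we have a projection.

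The subalgebra \(1\otimes D\) is \(\Delta_L\)-invariant, and \([(1\otimes D)i(A)]=C\) by the cancellation law for~\(\Delta_A\). Since \((\Id\otimes i)\W=\W_{12}\W_{1\iota}\), we get \(\hat\beta(1\otimes d)=\gamma(d)_{13}\), up to a change of representation in the first leg. Now apply Proposition~\ref{pro:kernel} and Theorem~\ref{the:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:sharp}}]
Section~\ref{sec:bmu} shows that (2) is equivalent to~(3), and (5) to~(6). By Corollary~\ref{cor:regular}, (1) implies~(2) and (4) implies~(5).

For the converses, let \(D\defeq(A\otimes A)\rtimes\Z/2\), where the generator~\(u\) satisfies \(u(x\otimes y)u=y\otimes x\). Let \(\Delta_D\) be the product comultiplication on \(A\otimes A\), and let \(\Delta_D(u)=u\otimes u\). This is a \(\Cst\)-quantum group. Indeed, \(\WW_{13}\WW_{24}\) is a manageable braided multiplicative unitary on \(\Li=\Hi\otimes\Hi\) over \(\Cst(\Z/2)\), with \(\UU=1\), with \(\VV\) given by the flip representation of~\(\Z/2\), and with trivial braiding. Its semidirect product is~\(D\), so Corollary~\ref{cor:bmu} applies. We take the bialgebra morphism \(\iota(a)\defeq a\otimes1\) and examine~\(\HH_\iota\).

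The counit gives a representation \(\pi\) of~\(D\) on \(\Hi\oplus\Hi\):
\[
\pi(x\otimes y)\defeq\begin{pmatrix}\varepsilon(y)x&0\\0&\varepsilon(x)y\end{pmatrix},\qquad
\pi(u)\defeq\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The entries \(d_{kl}\) of~\(\pi(d)\) lie in~\(A\). If \(d\) is \emph{odd}, that is, \(d\in(A\otimes A)u\), then \(\pi(d)\) is off-diagonal. Each of \(d_{12}\) and~\(d_{21}\) takes all values in~\(A\) on odd elements. Since \(\pi\iota(a)=a\oplus\varepsilon(a)1\), we have \((\Id\otimes\pi\iota)\W=\WW\oplus1\). Therefore,
\begin{equation}\label{eq:matrix}
(\Id\otimes\pi)\gamma(d)=
\begin{pmatrix}
\WW^*(1\otimes d_{11})\WW&\WW^*(1\otimes d_{12})\\
(1\otimes d_{21})\WW&1\otimes d_{22}
\end{pmatrix}.
\end{equation}

Assume that \(\HH_\iota\) is a semidirect product. Then \(\gamma(d)\ket z_1\) is tight by Lemma~\ref{lem:family}. This is a statement about norm convergence of multipliers, so it is preserved by~\(\pi\). The lower left corner of~\eqref{eq:matrix} shows that \((1\otimes a)\WW\ket z_1\) is tight for all \(a\in A\). Hence \(\bra{a^*y}_2\WW\ket z_1\) is compact for all \(y,z\in\Hi\). Since \([A\Hi]=\Hi\), Lemma~\ref{lem:T} shows that \(\G\) is regular.

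Now assume instead that \(B\) is an algebra for~\(\HH_\iota\), and view \(B\) as a subspace of \(\Mult(D)\). By~\eqref{eq:matrix}, the upper left corner of~\(\pi(B)\) is contained in
\begin{equation}\label{eq:flat}
A^\flat\defeq[\bra\Hi_1\WW^*(1\otimes A)\WW\ket\Hi_1].
\end{equation}
Let \(b\) and~\(b'\) be slices of \(\gamma(d)\) and~\(\gamma(d')\) for odd \(d,d'\). Then \(\pi(b)\) and~\(\pi(b')\) are off-diagonal. Their upper right entries are of the form \((\omega\otimes\Id)(\WW^*)a\) with arbitrary \(\omega\in\Bound(\Hi)_*\) and \(a\in A\), and such elements span a dense subspace of~\(A\). Since \(b(b')^*\in B\), the upper left entry \(b_{12}(b'_{12})^*\) of \(\pi(b(b')^*)\) belongs to~\(A^\flat\). Thus \(A\subseteq A^\flat\). By Lemma~\ref{lem:semi}, \(\G\) is semi-regular.
\end{proof}

\subsection{Quantum \texorpdfstring{$ax+b$}{ax+b} groups}

Let \(k\) be~\(\R\), or the restricted product of the fields~\(\mathbb Q_p\) over an infinite set of primes with \(\sum1/p<\infty\). The stabilisers of \(0\) and~\(1\) form a matched pair in the affine group \(k^\times\ltimes k\). Let \(\G_k\) be the resulting bicrossed product, a locally compact quantum group. We need the following facts from \cite[Sections 3--4]{BSV}. The reduced and universal \(\Cst\)-algebras of~\(\G_k\) are the reduced and full crossed products \(\mathrm C_0(k)\rtimes k^\times\). They agree because \(k^\times\) is Abelian, so \(\G_k\) is coamenable. The quantum group~\(\G_\R\) is semi-regular but not regular. In the adelic case, \(\G_k\) is not semi-regular.

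By \cite[Section~4]{BGNT}, \(\G_k\) is isomorphic to the group von Neumann algebra of \(k^\times\ltimes\hat k\) with its comultiplication twisted by a unitary \(2\)-cocycle~\(\Omega\). As for any twist of a cocommutative bialgebra, \(\mathcal R\defeq\Omega\Omega_{21}^*\) satisfies the three R-matrix equations in \(A''\mathbin{\bar\otimes}A''\). The first one reads \(\mathcal R_{23}=\WW_{12}\mathcal R_{13}\WW_{12}^*\mathcal R_{13}^*\), so \(\mathcal R\in\Mult(A\otimes\Comp(\Hi))\). The second one reads \(\mathcal R_{13}=\mathcal R_{12}^*\WW_{23}\mathcal R_{12}\WW_{23}^*\), so \(\mathcal R\in\Mult(A\otimes A)\). Thus Theorem~\ref{the:sharp} and its proof apply.

\begin{corollary}
There is a locally compact quantum group with projection onto~\(\G_\R\) that is not a semidirect product, although \(B\) is a \(\Cst\)-algebra. For adelic~\(k\), there is a manageable braided multiplicative unitary~\(\FF\) over~\(\G_k\) for which \(B_\FF\) is not closed under multiplication.\qed
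\end{corollary}

If we omit the wreath product, then our criterion gives a positive result over the same non-regular quantum group.

\begin{theorem}\label{the:axb}
Let \(\G=\G_\R\), \(D=A\) and \(\iota=\Id\). Then \(\HH_\iota\) is a semidirect product. So the space~\(A^\flat\) in~\eqref{eq:flat} is a bisimplifiable braided \(\Cst\)-bialgebra over~\(\G_\R\). It is not contained in~\(A\).
\end{theorem}

\begin{proof}
Let \(\WW\) be the right regular representation. Let \(J\) and~\(\hat J\) be the modular conjugations and put \(\mathcal J\defeq J\hat J\). We use the following facts; see \cite[Proposition~2.6]{BSV} and its proof. The operator \((\Sigma(1\otimes\mathcal J)\WW)^3\) is a scalar. We have \(\hat JA\hat J=A\), and \(\hat A^c\defeq\hat J\hat A\hat J=\mathcal J^*\hat A\mathcal J\) commutes with~\(\hat A\). The space \([A\hat A]\) is a \(\Cst\)-algebra, which contains \(\Comp(\Hi)\) by semi-regularity. Hence so is \(S\defeq[A\hat A^c]=\hat J[A\hat A]\hat J\), and it also contains \(\Comp(\Hi)\).

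The group \(\R^\times\) fixes \(0\in\R\) and acts freely and transitively on the complement. So \(A=\mathrm C_0(\R)\rtimes\R^\times\) has an ideal \(A_0\cong\Comp(L^2\R^\times)\) with commutative quotient, and \(A''=A_0''\) is a type~I factor. We may write \(\Hi=\Hi_0\otimes\Hi_1\) with \(A''=\Bound(\Hi_0)\otimes1\) and \(A_0=\Comp(\Hi_0)\otimes1\).

Let \(I\) be the closed right ideal of all \(x\in\Bound(\Hi\otimes\Hi)\) with \((p_n\otimes1)\WW^*x\to\WW^*x\) in norm. It contains \(\Comp(\Hi)\otimes A\) because \(\WW\) is a multiplier of this algebra. Up to a scalar,
\[
\WW^*=\Sigma(\mathcal J\otimes\mathcal J)\cdot(\mathcal J_1^*\WW\mathcal J_1)\cdot\WW_{21}\cdot\mathcal J_2,
\]
and the last three factors are multipliers of \(S\otimes\Comp(\Hi)\). So \(\WW^*(S\otimes\Comp(\Hi))\) is contained in \((\Comp(\Hi)\otimes\Bound(\Hi))\Sigma\). Thus \(S\otimes\Comp(\Hi)\subseteq I\). The second leg of~\(\WW\) acts trivially on~\(\Hi_1\). Hence \(s\otimes a_0\otimes1\in I\) if and only if \(s\otimes a_0\otimes p\in I\), for \(s\in S\), \(a_0\in\Comp(\Hi_0)\) and a rank-one projection~\(p\) on~\(\Hi_1\). Therefore, \(S\otimes A_0\subseteq I\).

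Now let \(x\defeq(1\otimes a)\WW(\theta\otimes1)\WW^*\) with \(a\in A\) and \(\theta\in\Comp(\Hi)\subseteq S\). Then
\[
x\in[(1\otimes A)\Delta_A(A)(\hat A^c\otimes1)]=S\otimes A.
\]
For any character~\(\chi\) of~\(A\), the operator \((\Id\otimes\chi)x=\chi(a)\,w\theta w^*\) with \(w\defeq(\Id\otimes\chi)\W\) is compact. Since \(A/A_0\) is commutative, the image of~\(x\) in \(S\otimes A/A_0\) lies in \(\Comp(\Hi)\otimes A/A_0\). Since \(A\) is nuclear, it follows that \(x\in\Comp(\Hi)\otimes A+S\otimes A_0\subseteq I\). But \(\WW^*x=\gamma(a)(\theta\otimes1)\WW^*\). So \(\gamma(a)\ket z_1\) is tight for all \(z\in\Hi\), and Lemma~\ref{lem:family} shows that \(\HH_\iota\) is a semidirect product.

Finally, \([\gamma(A)\ket\Hi_1]=\Hi\otimes A^\flat\). If \(A^\flat\subseteq A\), then \((1\otimes A)\WW\ket\Hi_1\subseteq\WW(\Hi\otimes A)=\Hi\otimes A\). As in the proof of Theorem~\ref{the:sharp}, this would make \(\G_\R\) regular.
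\end{proof}

\appendix
\section{Some Regularity Techniques}

Let \(\WW\) be a manageable multiplicative unitary on~\(\Hi\) that generates~\(\G\). No Haar weights are assumed.

\begin{lemma}\label{lem:module}
Let \(E\subseteq\Hi\otimes\Bound(\Li,\Li')\) be a closed subspace. Assume that it is invariant under \(A\otimes1\) and \(\hat A'\otimes1\), or under \(\hat A\otimes1\) and \(A'\otimes1\). Then \(E=\Hi\otimes[\bra\Hi_1E]\).
\end{lemma}

\begin{proof}
By duality, we need only treat the second case. Let \(x\in\hat A'\cap A''\). Then \(\WW(x\otimes1)\WW^*=x\otimes1\). The unitary antipode extends normally to~\(A''\) and reverses the comultiplication. So \(\WW(R(x)\otimes1)=(1\otimes R(x))\WW\). By \cite[Section~2]{MRW12}, an equation \(\WW(a\otimes1)=(1\otimes b)\WW\) for bounded \(a,b\) forces \(a\) to be a scalar. Hence \(x\) is a scalar, and the \(^*\)-algebra generated by \(\hat A\) and~\(A'\) is weakly dense in \(\Bound(\Hi)\).

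If \(y\) is tight and \(s_\lambda\to s\) is a bounded, strongly convergent net, then \((s_\lambda\otimes1)y\to(s\otimes1)y\) in norm. By the Kaplansky Density Theorem, \(E\) is invariant under \(\Bound(\Hi)\otimes1\). Thus \(E=[(\Comp(\Hi)\otimes1)E]=\Hi\otimes[\bra\Hi_1E]\).
\end{proof}

For admissible representations \(\hat\pi\) of~\(\hat A\) and \(\pi\) of~\(A\), let
\[
T(\hat\pi,\pi)\defeq[\bra{\Hi_\pi}_2\,(\hat\pi\otimes\pi)(\W)\,\ket{\Hi_{\hat\pi}}_1]\subseteq\Bound(\Hi_\pi,\Hi_{\hat\pi}).
\]
We have \(\WW^*(1\otimes\hat a)\WW=\sigma\hat\Delta_A(\hat a)\). So the cancellation law for~\(\hat\Delta_A\) gives
\begin{equation}\label{eq:cancel}
[(1\otimes\hat A)\WW\ket\Hi_1]=[\WW(\ket\Hi\otimes\hat A)].
\end{equation}
This equation and \(\W\in\Mult(\hat A\otimes A)\) imply, for any admissible~\(\hat\pi\),
\begin{equation}\label{eq:Tmodule}
[T(\hat\pi,\Id)\hat A]=T(\hat\pi,\Id),\qquad[T(\hat\pi,\Id)A]=\Comp(\Hi,\Hi_{\hat\pi}).
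\end{equation}

\begin{lemma}\label{lem:T}
Fix admissible \(\hat\pi\) and~\(\pi\). Then \(\G\) is semi-regular if and only if \(T(\hat\pi,\pi)\) contains all compact operators. It is regular if and only if \(T(\hat\pi,\pi)\) is the space of compact operators, if and only if \(T(\hat\pi,\pi)\) consists of compact operators.
\end{lemma}

\begin{proof}
Multiplying on both sides by intertwiners and taking the closed span turns \(T(\hat\pi,\pi)\) into the corresponding space for any other admissible pair. The same operation turns the compact operators into the compact operators. So neither inclusion between \(T(\hat\pi,\pi)\) and the compact operators depends on the pair. Since \((\hat R\otimes R)\W=\W\), we have \((\hat\rho\otimes\rho)\W=\WW^{\tp\otimes\tp}\). Hence
\begin{equation}\label{eq:TC}
T(\hat\rho,\rho)=\mathcal C(\WW)^\tp.
\end{equation}
It remains to show that \(T\defeq T(\Id,\Id)\) is all of \(\Comp(\Hi)\) if it is contained in it. In that case, \(T^*\subseteq\Hi\otimes\Bound(\Hi,\C)\). This space is invariant under~\(\hat A\) by~\eqref{eq:Tmodule}, and under~\(A'\) by its definition. We have \([T\Hi]=\Hi\) because \(\WW\) is unitary. So Lemma~\ref{lem:module} gives \(T^*=\Comp(\Hi)\).
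\end{proof}

The last lemma finishes the proof of Theorem~\ref{the:sharp}. The first half of its proof is a variant of \cite[Proposition~2.6]{BSV} that avoids modular conjugations.

\begin{lemma}\label{lem:semi}
Define \(A^\flat\) by~\eqref{eq:flat}. If \(A\subseteq A^\flat\), then \(\G\) is semi-regular.
\end{lemma}

\begin{proof}
Let \(\Theta\defeq(\hat\rho\otimes\Id)(\W)\cdot Y\), a unitary on \(\Hb\otimes\Hi\). Add a leg~\(0\) for~\(\hat A\). The pentagon equation gives \(Y_{12}\W_{02}=\W_{02}\W_{0\rho}Y_{12}\), and \eqref{eq:anti} gives \(\W_{\hat\rho2}\W_{02}\W_{0\rho}=\W_{0\rho}\W_{\hat\rho2}\). Hence \(\Theta(1\otimes a)=(\rho(a)\otimes1)\Theta\) for \(a\in A\). So the elements of
\[
\mathcal Z\defeq[\bra\Hi_2\Theta\ket\Hb_1]\subseteq\Bound(\Hi,\Hb)
\]
intertwine the identity representation of~\(A\) with~\(\rho\). We have \([\mathcal Z\Hi]=\Hb\) because \(\Theta\) is unitary. Since \(Y\in\Un\Mult(\Comp(\Hb)\otimes\hat A)\), equation~\eqref{eq:Tmodule} gives
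\[
[\mathcal Z\hat A]=[T(\hat\rho,\Id)\hat A]=T(\hat\rho,\Id).
\]
Let \(N\defeq T(\hat\rho,\rho)\). Changing the representation of~\(A\) with the intertwiners in~\(\mathcal Z\), and using~\eqref{eq:Tmodule} once more, we get
\begin{equation}\label{eq:N}
N=[T(\hat\rho,\Id)\mathcal Z^*]=[\mathcal Z\hat A\mathcal Z^*],\qquad
\Comp(\Hb)=[\mathcal Z\hat AA\mathcal Z^*].
\end{equation}
In particular, \(N\) is self-adjoint. It is an algebra by~\eqref{eq:TC}, because \(\mathcal C(\WW)\) is one for any multiplicative unitary \cite[Proposition~3.2]{BS}.

The adjoint of~\eqref{eq:cancel} gives \([\hat AA^\flat]=[\bra\Hi_1\WW^*(1\otimes\hat AA)\WW\ket\Hi_1]\). Moving the intertwiners in~\(\mathcal Z\) past~\(\WW\) and using~\eqref{eq:N}, we obtain
\[
[\mathcal Z\hat AA^\flat\mathcal Z^*]=[\bra\Hi_1\W_{1\rho}^*(1\otimes\Comp(\Hb))\W_{1\rho}\ket\Hi_1]=[N^*N]\subseteq N.
\]
The second equality changes the representation in the first leg to~\(\hat\rho\). If \(A\subseteq A^\flat\), then \(\Comp(\Hb)=[\mathcal Z\hat AA\mathcal Z^*]\subseteq N\). So \(\G\) is semi-regular by Lemma~\ref{lem:T}.
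\end{proof}

\begin{thebibliography}{99}

\bibitem{Baaj} S. Baaj, \emph{Repr\'esentation r\'eguli\`ere du groupe quantique des d\'eplacements de Woronowicz}, Ast\'erisque \textbf{232} (1995), 11--48.

\bibitem{BS} S. Baaj and G. Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de \(\Cst\)-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 425--488.

\bibitem{BSV} S. Baaj, G. Skandalis and S. Vaes, \emph{Non-semi-regular quantum groups coming from number theory}, Comm. Math. Phys. \textbf{235} (2003), 139--167.

\bibitem{BV} S. Baaj and S. Vaes, \emph{Double crossed products of locally compact quantum groups}, J. Inst. Math. Jussieu \textbf{4} (2005), 135--173.

\bibitem{BGNT} P. Bieliavsky, V. Gayral, S. Neshveyev and L. Tuset, \emph{Quantization of subgroups of the affine group}, J. Funct. Anal. \textbf{280} (2021), 108844.

\bibitem{BR} D. B\"ucher and S. Roy, \emph{Regularity for braided multiplicative unitaries}, arXiv:1411.4611.

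\bibitem{KS} P. Kasprzak and P. M. So\l tan, \emph{Quantum groups with projection on von Neumann algebra level}, J. Math. Anal. Appl. \textbf{427} (2015), 289--306.

\bibitem{Majid} S. Majid, \emph{Cross products by braided groups and bosonization}, J. Algebra \textbf{163} (1994), 165--190.

\bibitem{MRW12} R. Meyer, S. Roy and S. L. Woronowicz, \emph{Homomorphisms of quantum groups}, M\"unster J. Math. \textbf{5} (2012), 1--24.

\bibitem{MRW14} R. Meyer, S. Roy and S. L. Woronowicz, \emph{Quantum group-twisted tensor products of \(\Cst\)-algebras}, Internat. J. Math. \textbf{25} (2014), 1450019.

\bibitem{MRW16} R. Meyer, S. Roy and S. L. Woronowicz, \emph{Quantum group-twisted tensor products of \(\Cst\)-algebras II}, J. Noncommut. Geom. \textbf{10} (2016), 859--888.

\bibitem{MRW17} R. Meyer, S. Roy and S. L. Woronowicz, \emph{Semidirect products of \(\Cst\)-quantum groups: multiplicative unitaries approach}, Comm. Math. Phys. \textbf{351} (2017), 249--282; arXiv:1603.02643.

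\bibitem{Radford} D. E. Radford, \emph{The structure of Hopf algebras with a projection}, J. Algebra \textbf{92} (1985), 322--347.

\bibitem{Roy15} S. Roy, \emph{The Drinfeld double for \(\Cst\)-algebraic quantum groups}, J. Operator Theory \textbf{74} (2015), 485--515.

\bibitem{Roy23} S. Roy, \emph{Braided quantum groups and their bosonizations in the \(\Cst\)-algebraic framework}, Int. Math. Res. Not. IMRN (2023); arXiv:1601.00169.

\bibitem{RW} S. Roy and S. L. Woronowicz, \emph{Landstad--Vaes theory for locally compact quantum groups}, Internat. J. Math. \textbf{29} (2018), 1850028.

\bibitem{SW} P. M. So\l tan and S. L. Woronowicz, \emph{From multiplicative unitaries to quantum groups II}, J. Funct. Anal. \textbf{252} (2007), 42--67.

\bibitem{Vaes} S. Vaes, \emph{A new approach to induction and imprimitivity results}, J. Funct. Anal. \textbf{229} (2005), 317--374.

\bibitem{Wor} S. L. Woronowicz, \emph{From multiplicative unitaries to quantum groups}, Internat. J. Math. \textbf{7} (1996), 127--149.

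\end{thebibliography}

\end{document}
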